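\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\ee{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sections of pseudo-effective divisors]{A sharp lower bound for the sections of pseudo-effective divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
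Let $D$ be a pseudo-effective $\RR$-divisor and $H$ a big, base-point free divisor on a normal projective variety $X$, in any characteristic. We bound $h^0(K_X+\lceil mD\rceil+tH)$ from below, for all $m>0$ and $t\geq 1$, in terms of the positive intersection numbers of $D$ and $H$. Once $m$ exceeds an explicit threshold, the bound is a polynomial in $m$ and $t$, and it is attained in every dimension and every numerical dimension. In particular, we obtain the optimal twist and the optimal constant in the linear growth theorem of Nakayama and of Cascini, Hacon, Musta\c{t}\u{a} and Schwede.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n\geq 1$ over an algebraically closed field $k$, and let $D$ be a pseudo-effective $\RR$-Cartier $\RR$-divisor on $X$. The \emph{numerical dimension} $\kappa_\sigma(D)$ is the largest integer $\kappa$ for which one can find an ample divisor $A$ and $C>0$ with
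$$h^0(X,\lfloor mD\rfloor+A)\geq Cm^{\kappa}\quad\text{for all }m\gg 0.$$
Suppose that $X$ is smooth, and let $D=P_\sigma(D)+N_\sigma(D)$ be the divisorial Zariski decomposition. If $P_\sigma(D)\not\equiv 0$, then $\kappa_\sigma(D)\geq 1$. This is due to Nakayama \cite[Thm.~V.1.12]{Nakayama} in characteristic zero, and to Cascini, Hacon, Musta\c{t}\u{a} and Schwede \cite[Thm.~1.1]{CHMS} in positive characteristic. We replace this statement by a sharp inequality.

Fix a big, base-point free Cartier divisor $H$ on $X$, and consider the positive intersection numbers
$$d_j=\langle D^j\rangle\cdot H^{n-j},\qquad 0\leq j\leq n,$$
whose definition is recalled in \S 2. If $D$ is nef, then $d_j=(D^j\cdot H^{n-j})$. If $X$ is smooth, then $d_1=(P_\sigma(D)\cdot H^{n-1})$. The largest $j$ with $d_j>0$ is the numerical dimension $\nu=\nu(D)$ of \cite{BDPP}. We put $Q_0=1$. For $1\leq j\leq\nu$ we put $\theta_j=d_{j-1}/d_j$ and
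$$
Q_j(m)=
\begin{cases}
m(m-\theta_j)\cdots\big(m-(j-1)\theta_j\big) & \text{if } m>\frac12 j(j-1)^2\theta_j,\\[3pt]
\big(m-(j-1)\theta_j\big)_+^{\,j} & \text{otherwise},
\end{cases}
$$
where $u_+=\max\{u,0\}$. Thus $Q_1(m)=m$ and $Q_2(m)=m(m-\theta_2)_+$ for all $m>0$. Here is our main result.

\begin{theorem}\label{thm_main}
Let $X$, $D$ and $H$ be as above, with $k$ of any characteristic. For every real number $m>0$ and every integer $t\geq 1$,
\begin{equation}\label{eq_main}
h^0\big(X,K_X+\lceil mD\rceil+tH\big)\ \geq\ \sum_{j=0}^{\nu}\binom{t-1}{n-j}\frac{d_j}{j!}\,Q_j(m).
\end{equation}
For all $n$ and $0\leq\nu\leq n$ there is an example, with $X$ smooth, in which equality holds for all $t\geq 1$ and all integers $m>\frac12\nu(\nu-1)^2$.
\end{theorem}

The extremal examples come from the linear projections $\PP^n\dashrightarrow\PP^\nu$. Taking $t=n+1-\nu$ in the theorem gives
$$\liminf_{m\to\infty}\frac{h^0\big(X,K_X+\lceil mD\rceil+(n+1-\nu)H\big)}{m^\nu}\geq\frac{\langle D^\nu\rangle\cdot H^{n-\nu}}{\nu!},$$
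whereas for $t=n-\nu>0$ there may be no sections for any $m$. In particular, $\kappa_\sigma(D)\geq\nu(D)$ in every characteristic. If we keep only the terms of degree at most one in $m$, the proof gives the following.

\begin{corollary}\label{cor_linear}
If $X$ is smooth and $H$ is very ample, then for all $m>0$ and all integers $t\geq 1$,
$$h^0\big(X,K_X+\lceil mD\rceil+tH\big)\geq\binom{t-1}{n-1}\Big(m\,(P_\sigma(D)\cdot H^{n-1})-1\Big)+\binom{t}{n}(H^n).$$
Equality holds for all positive integers $m$ and $t$ when $(X,H)$ is a rational normal scroll and $D$ is a fiber of the ruling.
\end{corollary}

If $P_\sigma(D)\not\equiv0$, then $(P_\sigma(D)\cdot H^{n-1})>0$ by \cite[Lem.~2.3]{CHMS}. Since $\lceil mD\rceil-\lfloor mD\rfloor$ is bounded, the case $t=n$ of the corollary already contains \cite[Thm.~1.1]{CHMS}. The proof given there lifts sections from curves, with a twist that depends on the components of $D$ and on the genus of those curves.

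In characteristic zero, the qualitative inequality $\kappa_\sigma(D)\geq\nu(D)$ is due to Lehmann \cite{Lehmann}; see also \cite{CP}. The growth can be faster than $m^{\nu}$. Lesieutre \cite{Lesieutre} found a divisor with $\nu=1$ and growth $m^{3/2}$, Choi and Park \cite{CP} showed that $\kappa_\sigma-\nu$ is unbounded, and Filip, Lesieutre and Tosatti \cite{FLT} showed that the exponent can oscillate. Our second theorem says how small a twist achieves the largest possible growth, whatever that growth is. We write $\epsilon(A;x)$ for the Seshadri constant.

\begin{theorem}\label{thm_twist}
Let $\kappa=\kappa_\sigma(D)$, and let $A$ be an ample Cartier divisor with $\epsilon(A;x)>n-\kappa$ at some smooth point $x\in X$. Then
$$\liminf_{m\to\infty}\frac{h^0(X,K_X+\lceil mD\rceil+A)}{\vol(mD+A)/n!}\geq\left(1-\frac{n-\kappa}{\epsilon(A;x)}\right)^{n}.$$
Moreover, for every Cartier divisor $B$ there is $C>0$ such that
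$$h^0(X,\lfloor mD\rfloor+B)\leq C\cdot h^0(X,K_X+\lceil mD\rceil+A)\quad\text{for all }m\gg0.$$
\end{theorem}

This applies to $A=(n+1-\kappa)H$ with $H$ very ample, and the bound $n-\kappa$ cannot be lowered. For $D=0$ the hypothesis is the one in Demailly's criterion for adjoint sections, which Musta\c{t}\u{a} and Schwede \cite{MS} extended to positive characteristic. Whether sections and volumes grow at the same rate for a sufficiently ample twist was asked in \cite{Lesieutre} and \cite{CP}. This follows from the theorem, whose point is the size of the twist.

We do not know whether, for $j\geq3$, the first formula for $Q_j$ may also be used in the range $(j-1)\theta_j<m\leq\frac12j(j-1)^2\theta_j$. The weaker formula that we prove there still gives the exact threshold for non-vanishing; see Remark~\ref{rem_nonvanishing}.

In \S 2 we recall positive intersection numbers and Okounkov bodies. The heart of the paper is \S 3, where we prove a sharp lower bound for the number of interior lattice points of a convex body, in terms of its volume and one mixed volume. In \S 4 we use the Frobenius trace to turn such lattice points into adjoint sections, and we deduce the results above.

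\section{Review of positive intersection numbers and Okounkov bodies}

Varieties are reduced and irreducible, and the characteristic is arbitrary. We write $H$ also for the pull-back of $H$ to a birational model of $X$.

We begin with the positive intersection numbers of \cite{BDPP} and \cite{BFJ}; see \cite{Cutkosky} for arbitrary ground fields. Let $G$ be a big $\RR$-Cartier $\RR$-divisor on $X$. A \emph{minorant} of $G$ is an ample $\QQ$-Cartier $\QQ$-divisor $M$ on a normal projective birational model $\pi\colon Y\to X$, such that $M\leq\pi^*G$. We put
$$d_j(G)=\sup_M\,(M^j\cdot H^{n-j}),$$
the supremum being over all minorants. This is homogeneous of degree $j$ in $G$, and $d_j(G)\leq d_j(G')$ if $G'-G$ is big. For pseudo-effective $D$ we define
$$d_j=\langle D^j\rangle\cdot H^{n-j}=\lim_{\epsilon\to0^+}d_j(D+\epsilon H).$$
By monotonicity, $\epsilon H$ may be replaced by any big divisors whose classes tend to zero. Recall that an intersection number of nef divisors does not decrease when one of them is replaced by a larger nef divisor. Hence $d_j\leq c\,d_{j-1}$ whenever $cH-D$ is big, and so $d_0,\ldots,d_\nu$ are all positive.

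\begin{lemma}\label{lem_approx}
Let $m>0$. For rational $\epsilon\in(0,1)$ one can choose minorants $M_\epsilon$ of $mD+\epsilon H$ such that $(M_\epsilon^j\cdot H^{n-j})\to m^jd_j$ as $\epsilon\to0$, for all $j$ at once.
\end{lemma}

\begin{proof}
It is enough to show that the suprema defining the $d_j(G)$ can be approached simultaneously. Let $M_1$ and $M_2$ be minorants of $G$, and choose $\ell$ such that both $\ell M_i$ are Cartier and globally generated. On a suitable common normal model, the rational functions in $H^0(\ell M_1)+H^0(\ell M_2)$ generate an invertible sheaf $\cO(\ell M')$. The divisor $M'$ is nef and big. It dominates the pull-backs of $M_1$ and $M_2$, and it is dominated by the pull-back of $G$. By Kodaira's lemma there is an effective $\QQ$-Cartier divisor $E$ such that $M'-\delta E$ is ample for small rational $\delta>0$. These divisors are minorants, and their intersection numbers tend to those of $M'$.
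\end{proof}

The next fact is standard.

\begin{lemma}\label{lem_d1}
If $X$ is smooth, then $d_1=(P_\sigma(D)\cdot H^{n-1})$.
\end{lemma}

\begin{proof}
Let $G$ be a big $\QQ$-divisor. If $M$ is a minorant, then a multiple of $\pi_*M$ has no fixed components, so $\pi_*M\leq P_\sigma(G)$. Conversely, for $\ell$ large and divisible, the moving part of $|\ell G|$ on the normalized blow-up of its base ideal is nef and big. After division by $\ell$ it is a limit of minorants, as in the previous proof, and it pushes forward to $G-\frac1\ell{\rm Fix}|\ell G|$. This divisor tends to $P_\sigma(G)$ as $\ell$ runs through the factorials. Thus $d_1(G)=(P_\sigma(G)\cdot H^{n-1})$.

Now take $G=D+A_i$, where the $A_i$ are ample, their classes tend to zero, and $D+A_i$ is rational. We have $N_\sigma(D+A_i)\leq N_\sigma(D)$ and $N_\sigma(D+A_i)\to N_\sigma(D)$ by the definition of $N_\sigma(D)$. The assertion follows.
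\end{proof}

A \emph{convex body} is a compact convex set with nonempty interior. For a convex body $K\subset\RR^n$, we denote by $I(K)$ the number of points of $\ZZ^n$ in the interior of $K$. We write $\ee_1,\ldots,\ee_n$ for the standard basis, and
$$\one=\ee_1+\ldots+\ee_n,\qquad\Sigma={\rm conv}(0,\ee_1,\ldots,\ee_n).$$

Let $Y$ be an $n$-dimensional projective variety, and let $x_1,\ldots,x_n$ be local coordinates at a smooth point. Order $\ZZ^n$ either lexicographically, or first by total degree and then lexicographically. The smallest exponent in the Taylor expansion defines a valuation $v\colon k(Y)^*\to\ZZ^n$. Let $G$ be a big $\QQ$-Cartier divisor on $Y$ or, if $Y$ is normal, a big $\RR$-Cartier $\RR$-divisor. We regard sections as rational functions, and we define the \emph{Okounkov body} $\Delta(G)$ as the closure of
$$\{v(f)/\ell\mid \ell\geq1,\ 0\neq f\in H^0(Y,\lfloor\ell G\rfloor)\}.$$
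If $Y$ is not normal, we use only those $\ell$ for which $\ell G$ is Cartier. We need the following facts; see \cite{LM}, \cite{KK} and \cite{Boucksom}.
\begin{enumerate}
\item[(O1)] On the nonzero elements of a finite-dimensional subspace $W\subset k(Y)$, the valuation $v$ takes exactly $\dim W$ values.
\item[(O2)] $\Delta(G)$ is a convex body of volume $\vol(G)/n!$.
\item[(O3)] $\Delta(G)+\Delta(G')\subseteq\Delta(G+G')$, and $\Delta(cG)=c\Delta(G)$ for rational $c>0$. If $G\leq G'$, then $\Delta(G)\subseteq\Delta(G')$.
\end{enumerate}

\section{A general lattice point estimate}

This section involves no algebraic geometry. For $u\geq0$ and $\lambda>0$, put
$$\phi_n(u)=\prod_{i=0}^{n-1}(1-iu)_+,\qquad
\psi_n(\lambda)=\begin{cases}\phi_n(1/\lambda)&\text{if }\lambda>\frac12n(n-1)^2,\\[3pt] \big(1-\frac{n-1}{\lambda}\big)_+^{\,n}&\text{otherwise.}\end{cases}$$
The function $\phi_n$ is convex, since it is a product of non-negative, non-increasing convex functions. The second formula for $\psi_n$ never exceeds the first, so $\psi_n$ is lower semicontinuous. Note that $Q_j(m)=m^j\psi_j(m/\theta_j)$.

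\begin{proposition}\label{prop_lattice}
Let $n\geq 2$, let $K\subset\RR^n$ be a convex body, and let $\lambda>0$ be such that
\begin{equation}\label{eq_hyp}
\frac{d}{du}\Big|_{u=0^+}\vol(K+u\Sigma)\leq\frac n\lambda\vol(K).
\end{equation}
If $0\leq\epsilon<\min\{1,\lambda/n\}$ and $\gamma=1-n\epsilon/\lambda$, then
$$I\big(K+(1-\epsilon)\Sigma\big)\geq\gamma^n\,\psi_n(\gamma\lambda)\vol(K).$$
\end{proposition}

Equality holds when $\epsilon=0$ and $K=\lambda\Sigma$, for an integer $\lambda>\frac12n(n-1)^2$.

We first put $K$ in a normal form by Blaschke shaking. Freyer and Lucas \cite{FL} used this operation to reduce lattice point inequalities to anti-blocking bodies. The further reduction to shifted bodies, followed by a count of unit cells, also appears in the work of Wang and Xue \cite{WX} on successive minima.

Put $\ee_0=0$. For $0\leq i<j\leq n$, a \emph{move} $(j\to i)$ replaces $x\in\RR^n_{\geq0}$ by $x-s(\ee_j-\ee_i)$, where $0\leq s\leq x_j$. A subset of $\RR^n_{\geq0}$ is \emph{down-closed} if it is closed under the moves $(j\to0)$, and \emph{shifted} if it is closed under all moves. A Minkowski sum of down-closed sets is down-closed.

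\begin{lemma}\label{lem_shake}
To every convex body $K\subset\RR^n_{\geq0}$ one can attach a shifted convex body $K^*$ in such a way that:
\begin{enumerate}
\item[i)] $\vol(K^*)=\vol(K)$ and $I(K^*)\leq I(K)$;
\item[ii)] $K\subseteq K'$ implies $K^*\subseteq (K')^*$;
\item[iii)] $(u\Sigma)^*=u\Sigma$ and $K^*+u\Sigma\subseteq(K+u\Sigma)^*$ for $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i<j$, and parametrize each line parallel to $\ee_j-\ee_i$ by the coordinate $x_j$. Let $S_{ji}(K)$ be obtained by replacing each nonempty chord $[h_0,h_1]$ of $K$ on such a line by the chord $[0,h_1-h_0]$. The length of the chord is a concave function of the line, so $S_{ji}(K)$ is a convex body. It lies in $\RR^n_{\geq0}$ and has the same volume as $K$. On a line that meets $\ZZ^n$, the lattice points are those with $x_j\in\ZZ$. Among open intervals of length $h$, the interval $(0,h)$ contains the fewest integers, and therefore $I(S_{ji}(K))\leq I(K)$. The operation $S_{ji}$ preserves inclusions, fixes $u\Sigma$, and satisfies $S_{ji}(K)+S_{ji}(K')\subseteq S_{ji}(K+K')$.

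Define $K^*$ by applying every $S_{ji}$ once, in a fixed order in which $i$ is non-decreasing. Then i)--iii) hold, and it remains to show that $K^*$ is shifted. Suppose that $K$ is closed under all moves $(j\to i)$ with $i<i_0$, and under some of the moves $(j\to i_0)$. The body $K'=S_{j_0i_0}(K)$ is closed under $(j_0\to i_0)$. We check that it is still closed under each of the given moves $(j\to i)$.

Let $x\in K'$. The chord $[h_0,h_1]$ of $K$ on the line through $x$ in the direction $\ee_{j_0}-\ee_{i_0}$ then satisfies $h_1-h_0\geq x_{j_0}$. Let $x'=x-s(\ee_j-\ee_i)$, with $0\leq s\leq x_j$. We need a segment of $K$ of length at least $x'_{j_0}$ on the parallel line through $x'$. Note that $i\neq j_0$.
\begin{itemize}
\item If $j\notin\{i_0,j_0\}$, the move can be applied to the whole chord.
\item If $j=j_0$, it can be applied to the part $[\max\{h_0,s\},h_1]$, whose length is at least $x_{j_0}-s=x'_{j_0}$.
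\item If $j=i_0$, then $i<i_0$, so $K$ is closed under both $(i_0\to i)$ and $(j_0\to i)$. Put $R=x_{i_0}+x_{j_0}$, so that $R\geq h_1$. Combining the two moves, we reach the points with parameters $(h_0-s)_+$ and $\min\{h_1,R-s\}$ on the line through $x'$. The difference of these parameters is at least $\min\{h_1-h_0,R-s\}\geq x_{j_0}=x'_{j_0}$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem_floor}
Let $K,K'\subset\RR^n_{\geq0}$ be convex bodies such that $K$ is down-closed and $\one+K'\subseteq K$. Then $I(K)\geq\vol(K')$.
\end{lemma}

\begin{proof}
If $y$ is interior to $K'$, then $\lfloor y\rfloor+\one$ has positive coordinates, all strictly smaller than those of some point of $K$. It is therefore interior to $K$. The fibers of $y\mapsto\lfloor y\rfloor+\one$ have volume at most one.
\end{proof}

The falling factorial comes from the next lemma. Write $[c]=\{0,\ldots,c-1\}$. For $y\in\ZZ^n_{\geq0}$, let $z(y)$ be the number of zero coordinates of $y$. Let $\iota(y)$ be $1$ if the coordinates of $y$ are pairwise distinct, and $0$ otherwise. Given $b\geq0$, put $w=\iota+bz$. The mean of $w$ over $[c]^n$ is
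$$W_n(c)=\phi_n(1/c)+bn/c.$$

\begin{lemma}\label{lem_words}
Let $n\geq1$ and $b\geq\max\{0,(n-2)/2\}$. Suppose that $h\colon\ZZ^n_{\geq0}\to\RR_{\geq0}$ is symmetric, non-increasing in each variable, and supported in $[c]^n$. Then
$$\sum_y h(y)w(y)\geq\min_{a\in\{1,\ldots,c\}}W_n(a)\cdot\sum_yh(y).$$
\end{lemma}

\begin{proof}
We keep $b$ fixed and use induction on $n$. For $n=1$, the function $h$ is a non-negative combination of the indicator functions of $[1],\ldots,[c]$, so the assertion is clear.

Let $n\geq2$. The slopes of $\phi_{n-1}$ are at least $-\binom{n-1}{2}\geq-b(n-1)$. Hence $W_{n-1}(a)$ is non-increasing in $a$, and the inductive assumption gives
\begin{equation}\label{eq_induction}
\sum h'w\geq W_{n-1}(a)\sum h'
\end{equation}
for every symmetric non-increasing function $h'\geq0$ on $[a]^{n-1}$.

Let $L_a$ be the set of those $y$ whose largest coordinate is $a$. Let $L_{a,r}\subseteq L_a$ be the subset where exactly $r$ coordinates equal $a$. We denote the means over these sets by $\langle\cdot\rangle_a$ and $\langle\cdot\rangle_{a,r}$. We claim that
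\begin{equation}\label{eq_layer}
\langle hw\rangle_a\geq\langle h\rangle_a\langle w\rangle_a .
\end{equation}
This is trivial for $a=0$, so let $a\geq1$. By symmetry, the means over $L_{a,r}$ can be computed on the points $(y',a,\ldots,a)$ with $y'\in[a]^{n-r}$. We first observe that
$$\langle hw\rangle_{a,r}\geq\langle h\rangle_{a,r}\langle w\rangle_{a,r}.$$
For $r=1$ this is \eqref{eq_induction}, because $w(y',a)=w(y')$. For $r\geq2$ we have $w=bz(y')$, and the inequality holds because the points with $y'_i=0$ carry at least the fraction $1/a$ of the sum of $h$.

Next, $\langle h\rangle_{a,r}$ is non-increasing in $r$, since raising a coordinate to $a$ does not increase $h$. The same is true of $\langle w\rangle_{a,r}$, which equals $\phi_{n-1}(1/a)+b(n-1)/a$ for $r=1$ and $b(n-r)/a$ for $r\geq2$. Chebyshev's sum inequality, with weights $|L_{a,r}|/|L_a|$, now gives \eqref{eq_layer}.

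The numbers $\rho_a=\langle h\rangle_a$ are non-increasing in $a$. To see this, extend $h$ to $\RR^n_{\geq0}$ by $h(y)=h(\lfloor y\rfloor)$. The sets $\{\max_iy_i=s\}$, for $s>0$, are dilates of each other, so the mean of $h$ over them is non-increasing in $s$. The number $\rho_a$ is a weighted average of these means for $a\leq s<a+1$.

Since $\rho_c=0$, summation by parts and \eqref{eq_layer} give
$$\sum hw\geq\sum_{a=0}^{c-1}\rho_a\sum_{y\in L_a}w(y)=\sum_{a=1}^c(\rho_{a-1}-\rho_a)\,a^n\,W_n(a).$$
In the same way, $\sum h=\sum_{a=1}^c(\rho_{a-1}-\rho_a)a^n$. The lemma follows.
\end{proof}

\begin{corollary}\label{cor_words}
Let $n\geq2$ and $\lambda>\frac12n(n-1)^2$. If $h$ is as in Lemma~\ref{lem_words} and $\sum_{y_n=0}h\leq\frac1\lambda\sum h$, then $\sum h\iota\geq\phi_n(1/\lambda)\sum h$.
\end{corollary}

\begin{proof}
Since $\lambda>n-1$, we may put $\beta=-\phi_n'(1/\lambda)$. We have
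$$\beta=\sum_{i=1}^{n-1}i\prod_{\substack{1\leq l\leq n-1\\ l\neq i}}\Big(1-\frac l\lambda\Big)\geq\binom n2-\frac1\lambda\binom n2^2\geq\frac{n(n-2)}2,$$
so Lemma~\ref{lem_words} applies with $b=\beta/n$. By convexity, $\phi_n(u)+\beta u$ is smallest at $u=1/\lambda$. By symmetry, $\sum hz=n\sum_{y_n=0}h$. Therefore
$$\sum h\iota+\beta\sum_{y_n=0}h\geq\Big(\phi_n(1/\lambda)+\frac\beta\lambda\Big)\sum h,$$
which gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lattice}]
After translating by a lattice vector, we have $K\subset\RR^n_{\geq0}$. By Lemma~\ref{lem_shake}, replacing $K$ by $K^*$ preserves the volume and the hypothesis \eqref{eq_hyp}, and it does not increase $I(K+(1-\epsilon)\Sigma)$. We thus assume that $K$ is shifted.

\emph{Step 1.} We show that $\frac\lambda n\one\in K$. Let $\rho>0$ be the largest number with $\rho\one\in K$, and take a supporting hyperplane at this point. Since $K$ is down-closed, it gives an inequality $\sum\alpha_ix_i\leq\rho$ on $K$, with $\alpha_i\geq0$ and $\sum\alpha_i=1$. The diagonal matrix $T$ with entries $\alpha_i/\rho$ maps $K$ into $\Sigma$. Hence $({\rm Id}+uT)K\subseteq K+u\Sigma$, and so $\vol(K+u\Sigma)\geq(1+u/\rho)\vol(K)$. By \eqref{eq_hyp}, we get $\rho\geq\lambda/n$.

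It follows that $\frac\lambda n\Sigma\subseteq K$, and therefore $\gamma K+\Sigma\subseteq K+(1-\epsilon)\Sigma$. The body $\gamma K$ satisfies \eqref{eq_hyp} with $\gamma\lambda$ in place of $\lambda$. From now on we may thus assume that $\epsilon=0$.

\emph{Step 2.} Suppose that $\sigma=(n-1)/\lambda<1$. By Step 1 and convexity,
$$K+\Sigma\supseteq(1-\sigma)K+\frac{n-1}n\one+\frac1n\one=(1-\sigma)K+\one .$$
Lemma~\ref{lem_floor} gives $I(K+\Sigma)\geq(1-\sigma)^n\vol(K)$. This settles the case $\lambda\leq\frac12n(n-1)^2$.

\emph{Step 3.} Suppose that $\lambda>\frac12n(n-1)^2$. The unimodular change of coordinates $y_i=x_i+\ldots+x_n$ identifies $K$ with a subset of the chamber $y_1\geq\ldots\geq y_n\geq0$. Let $\widetilde K$ be the union of its images under all permutations of the $y_i$. The move $(i\to i-1)$ lowers $y_i$ to any value that is at least $y_{i+1}$ (with $y_{n+1}=0$), and it fixes the other coordinates. Lowering $y_n,y_{n-1},\ldots,y_1$ in turn, we see that $\widetilde K$ is down-closed.

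Let $K_0=K\cap\{x_n=0\}$. We have $\vol(K+u[0,\ee_n])=\vol(K)+u\vol_{n-1}(K_0)$, so \eqref{eq_hyp} gives $\vol_{n-1}(K_0)\leq\frac n\lambda\vol(K)$. For $y\in\ZZ^n_{\geq0}$, put
$$h(y)=\vol\big(\widetilde K\cap(y+[0,1]^n)\big).$$
This function is symmetric, non-increasing, finitely supported and at most $1$. Moreover,
$$\sum h=n!\vol(K),\qquad\sum_{y_n=0}h\leq(n-1)!\vol_{n-1}(K_0)\leq\frac1\lambda\sum h.$$
By Corollary~\ref{cor_words}, there are at least $\phi_n(1/\lambda)\vol(K)$ lattice points $y$ with $y_1>\ldots>y_n\geq0$ and $h(y)>0$.

Take such a point $y$, and let $x$ be the same point in the original coordinates. We have $y+\delta\one\in\widetilde K$ for some $\delta\in(0,1)$, that is, $x+\delta\ee_n\in K$. The lattice point $x+\ee_n$ has positive coordinates. They are strictly smaller than those of
$$(x+\delta\ee_n)+\Big((1-\delta)\ee_n+\frac\delta n\one\Big)\in K+\Sigma.$$
Hence $x+\ee_n$ is interior to $K+\Sigma$. We conclude that $I(K+\Sigma)\geq\phi_n(1/\lambda)\vol(K)$.
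\end{proof}

\section{Proofs of the main results}

We first pass from lattice points to sections. Suppose that ${\rm char}(k)=p>0$, and let $q=p^e$. Let $x_1,\ldots,x_n$ be local coordinates at a smooth point $y$ of a normal projective variety $Y$, and take $K_Y={\rm div}(dx_1\wedge\cdots\wedge dx_n)$. For a Weil divisor $L$, the trace of the $e$-th iterate of Frobenius on the smooth locus induces a map
$$H^0(Y,K_Y+qL)\to H^0(Y,K_Y+L).$$
If $y\notin\Supp(L)$, this map acts on Taylor expansions by
\begin{equation}\label{eq_trace}
\sum_\alpha c_\alpha x^\alpha\longmapsto\sum_\beta\big(c_{q\beta+(q-1)\one}\big)^{1/q}\,x^\beta;
\end{equation}
see \cite[\S 4]{CHMS}. This formula was used in \cite{MS} to produce adjoint sections with prescribed jets.

We combine it with a theorem of Khovanskii \cite[\S 3]{Khovanskii}. Let $\Gamma\subset\ZZ^{n+1}$ be a finitely generated semigroup that generates $\ZZ^{n+1}$ as a group. The theorem says that $\Gamma$ contains all the lattice points of some translate of the convex cone spanned by $\Gamma$.

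\begin{proposition}\label{prop_sections}
Let $G$ be a big $\RR$-Cartier $\RR$-divisor on a normal projective variety $Y$, in any characteristic. For every valuation $v$ as in \S 2,
$$h^0(Y,K_Y+\lceil G\rceil)\geq I(\Delta(G)).$$
\end{proposition}

\begin{proof}
In characteristic zero, we first replace $Y$ by a resolution that is an isomorphism near the chosen point $y$, and $G$ by its pull-back. This does not change $\Delta(G)$ and does not increase the left-hand side.

Put $L=\lceil G\rceil$. Adding a principal divisor to $G$ translates $\Delta(G)$ by a lattice vector, so we may assume that $y\notin\Supp(L)$. Since $G$ is big, for any divisor $B$ we have $H^0(\ell L-B)\neq0$ for all $\ell\gg0$. In particular, there is a nonzero $g\in H^0(K_Y+\ell_0L)$ for some $\ell_0$. Taking $B$ with $1,x_1,\ldots,x_n\in H^0(B)$, we also see that the vectors $(v(f),\ell)$, for $0\neq f\in H^0(\ell L)$, generate the group $\ZZ^{n+1}$.

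We can therefore choose finitely many nonzero $f_i\in H^0(\ell_iL)$ with two properties. The vectors $(v(f_i),\ell_i)$ generate the group $\ZZ^{n+1}$, and the cone they span contains $(z,1)$ in its interior for every interior lattice point $z$ of $\Delta(G)$. By Khovanskii's theorem, for each such $z$ and all $q\gg0$, the vector
$$q(z,1)-(v(g)+\one,\ell_0)$$
is a sum of vectors $(v(f_i),\ell_i)$. Multiplying $g$ by the corresponding product of the $f_i$, we obtain $f\in H^0(K_Y+qL)$ with $v(f)=qz-\one$.

In characteristic $p$, take $q=p^e$. The map $\beta\mapsto q\beta+(q-1)\one$ preserves the order, so by \eqref{eq_trace} the trace of $f$ has valuation $z-\one$. The assertion follows from (O1).

In characteristic zero, spread out $Y$, $y$, the coordinates, $L$, $g$ and the $f_i$ over a finitely generated subring of $k$. After localizing this ring, we may assume that the family is smooth and projective with geometrically connected fibers, that $h^0(K_Y+L)$ is constant on the fibers, and that the leading Taylor coefficients of $g$ and of the $f_i$ are units. These sections then keep their valuations on a geometric fiber of positive characteristic, and the preceding argument applies to that fiber.
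\end{proof}

We now prove the inequality in Theorem~\ref{thm_main}. The assertion about equality is verified in Example~\ref{ex_projection}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $m$ and $t$. Let $\epsilon\in(0,1)$ be rational, and let $M=M_\epsilon$, on $\pi\colon Y\to X$, be the minorant of $mD+\epsilon H$ given by Lemma~\ref{lem_approx}. Put $a_j=(M^j\cdot H^{n-j})$. These numbers are positive.

\emph{Step 1: a flag.} We construct subvarieties $Y=Y_n\supset\ldots\supset Y_1$, with $\dim Y_j=j$ and $(H^j\cdot Y_j)>0$. Given $Y_j$ with $j\geq2$, take a general $s_j\in H^0(X,H)$. The morphism defined by $|H|$ is generically finite on $Y_j$. By Bertini's irreducibility theorem \cite[Thm.~6.3]{Jouanolou}, which holds in any characteristic, the zero locus of $s_j$ on $Y_j$ is irreducible. We write its cycle as $\mu_jY_{j-1}$, with $Y_{j-1}$ reduced. The multiplicity $\mu_j$ can exceed $1$ when the morphism is inseparable. With $r_j=\mu_{j+1}\cdots\mu_n$ and $r_n=1$, the class $H^{n-j}$ is represented by $r_jY_j$. In particular,
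\begin{equation}\label{eq_r1}
r_1\leq r_1(H\cdot Y_1)=a_0.
\end{equation}

Since $|H|$ has no base points, $Y_{j-1}$ can be made to meet any given dense open subset of $Y_j$. We may thus arrange that some point $y\in Y_1$ is smooth on every $Y_j$ and lies outside the supports of $M$ and $H$. Choose $s_1\in H^0(X,H)$ vanishing at $y$ but not on all of $Y_1$, and let $\mu_1$ be the order of $s_1|_{Y_1}$ at $y$. Choose coordinates at $y$ in which $Y_j$ is given by $x_1=\ldots=x_{n-j}=0$. On $Y_j$ we use the lexicographic valuation in $x_{n-j+1},\ldots,x_n$. For rational $u\geq0$, put
$$\Delta_j(u)=\Delta\big((M+uH)|_{Y_j}\big)\subset\RR^j_{\geq0},\qquad g_j(u)=r_j\cdot I(\Delta_j(u)).$$
We have $M+(t-\epsilon)H\leq\pi^*(mD+tH)$. Applying Proposition~\ref{prop_sections} and pushing forward to $X$, we get
\begin{equation}\label{eq_reduce}
h^0(X,K_X+\lceil mD\rceil+tH)\geq g_n(t-\epsilon).
\end{equation}

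\emph{Step 2: a recursion.} On $Y_j$, the sections $s_j,\ldots,s_1$ have valuations $\mu_j\ee_1,\ldots,\mu_1\ee_j$, and a section of $H$ that does not vanish at $y$ has valuation $0$. So $\Delta(H|_{Y_j})$ contains both $\Sigma$ and $[0,\mu_j\ee_1]$. By (O3), for rational $u,u'\geq0$,
\begin{equation}\label{eq_add}
\Delta_j(u)+u'\Sigma\subseteq\Delta_j(u+u'),\qquad\Delta_j(u)+u'[0,\mu_j\ee_1]\subseteq\Delta_j(u+u').
\end{equation}
Since $M$ is ample, we have $0\in\Delta_j(0)$, and hence
\begin{equation}\label{eq_scale}
\frac{u'}u\Delta_j(u)\subseteq\Delta_j(u')\quad\text{for }0<u'<u.
\end{equation}
By Serre vanishing, sections of high multiples of the ample divisor $M+uH$ extend from $Y_{j-1}$ to $Y_j$. Thus
\begin{equation}\label{eq_face}
\{0\}\times\Delta_{j-1}(u)\subseteq\Delta_j(u).
\end{equation}

We claim that for $j\geq2$ and rational $u>0$,
\begin{equation}\label{eq_recursion}
g_j(u+1)\geq g_j(u)+g_{j-1}(u).
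\end{equation}
By \eqref{eq_add}, translation by $\mu_j\ee_1$ takes the interior lattice points of $\Delta_j(u)$ to interior lattice points of $\Delta_j(u+1)$ with first coordinate greater than $\mu_j$. Now let $z$ be an interior lattice point of $\Delta_{j-1}(u)$. By \eqref{eq_scale}, it is interior to $\Delta_{j-1}(u')$ for some rational $u'<u$. By \eqref{eq_face} and \eqref{eq_add},
$$[0,(u+1-u')\mu_j]\times\Delta_{j-1}(u')\subseteq\Delta_j(u+1).$$
So the points $(i,z)$, for $1\leq i\leq\mu_j$, are also interior to $\Delta_j(u+1)$. Since $r_j\mu_j=r_{j-1}$, this proves \eqref{eq_recursion}.

The interval $\Delta_1(u)$ has length $(a_1+ua_0)/r_1$, hence $g_1(u)\geq a_1+ua_0-r_1$. Put
$$c_0=a_0,\qquad c_1=a_1+(1-\epsilon)a_0-r_1,\qquad c_j=g_j(1-\epsilon)\ \text{ for }j\geq2.$$
For all integers $s\geq0$ and $1\leq j\leq n$, we have
$$g_j(1-\epsilon+s)\geq\sum_{i=0}^j\binom s{j-i}c_i.$$
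Indeed, this holds if $j=1$ or $s=0$, and the general case follows from \eqref{eq_recursion} and Pascal's rule. Together with \eqref{eq_reduce}, this gives
\begin{equation}\label{eq_sum}
h^0(X,K_X+\lceil mD\rceil+tH)\geq\sum_{j=0}^n\binom{t-1}{n-j}c_j.
\end{equation}

\emph{Step 3: the limit $\epsilon\to0$.} We have $c_0=d_0$, and \eqref{eq_r1} gives $\liminf c_1\geq md_1$. For $j\geq2$ we have $c_j\geq0$. Suppose that $2\leq j\leq\nu$, and put $K=\Delta_j(0)$ and $\lambda=a_j/a_{j-1}$. By (O2) and \eqref{eq_add}, we have $\vol(K)=a_j/(j!\,r_j)$ and
$$\vol(K+u\Sigma)\leq\frac{((M+uH)^j\cdot Y_j)}{j!}=\vol(K)\Big(1+\frac{ju}\lambda+O(u^2)\Big).$$
Thus $K\subset\RR^j$ satisfies \eqref{eq_hyp}. As $\epsilon\to0$, we have $a_j\to m^jd_j$ and $\lambda\to m/\theta_j>0$, so that $\gamma=1-j\epsilon/\lambda\to1$. For small $\epsilon$, Proposition~\ref{prop_lattice} and \eqref{eq_add} give
$$c_j\geq r_j\cdot I\big(K+(1-\epsilon)\Sigma\big)\geq\frac{a_j}{j!}\,\gamma^j\,\psi_j(\gamma\lambda).$$
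Since $\psi_j$ is lower semicontinuous,
$$\liminf_{\epsilon\to0}c_j\geq\frac{d_j}{j!}\,m^j\psi_j(m/\theta_j)=\frac{d_j}{j!}\,Q_j(m).$$
Letting $\epsilon\to0$ in \eqref{eq_sum}, we obtain \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_linear}]
If $H$ is very ample on $X$, then $|H|$ embeds a dense open subset of $Y$, and we may assume that every $Y_j$ meets this subset. The usual Bertini theorem then gives $\mu_2=\ldots=\mu_n=1$. Hence $r_1=1$ and $c_1\to md_1+d_0-1$. We drop the terms with $j\geq2$ in \eqref{eq_sum}, and we conclude by Lemma~\ref{lem_d1} and Pascal's rule. The case of scrolls is Example~\ref{ex_scroll}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_twist}]
Put $\epsilon=\epsilon(A;x)$. We may assume that $x\notin\Supp(A)$. We use the valuation at $x$ that orders the exponents first by total degree. In any characteristic, $\epsilon$ is the supremum of the ratios $s/\ell$ such that $\ell A$ separates $s$-jets at $x$; see \cite[Thm.~5.1.17]{Lazarsfeld} and \cite[\S 2]{MS}. Therefore $\epsilon\Sigma\subseteq\Delta(A)$.

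We start with the upper bound of Choi and Park \cite{CP}. Let $B$ be an ample Cartier divisor, and choose an integer $a\geq1/\epsilon$. The simplices $z+\Sigma$, for $z\in\Delta(mD+B)\cap\ZZ^n$, have disjoint interiors and lie in $\Delta(mD+B+aA)$. Choose $c\geq1$ such that $(c-a)A-B$ is ample. By (O1) and (O2), and because $D$ is pseudo-effective,
\begin{equation}\label{eq_upper}
h^0(X,\lfloor mD\rfloor+B)\leq\vol(mD+B+aA)\leq c^n\vol(mD+A).
\end{equation}
Every Cartier divisor is dominated by an ample one, so the second assertion of the theorem follows from the first. We also deduce from \eqref{eq_upper} that there is $c'>0$ with $\vol(mD+A)\geq c'm^\kappa$ for $m\gg0$.

Choose an ample divisor $G$ with $G\geq D$ and $G\geq D+A$. Then $\Delta(mD+A)\subseteq m\Delta(G)$ for every integer $m\geq1$. Hence some lattice translate $K_m$ of $\Delta(mD+A)$ lies in $C_0m\Sigma$, with $C_0$ independent of $m$. For rational $\delta\in(0,1)$, we also have
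$$\Delta(mD+\delta A)+(1-\delta)\epsilon\Sigma\subseteq\Delta(mD+A).$$
Applying Lemma~\ref{lem_shake} and letting $\delta\to0$, we get $\epsilon\Sigma\subseteq K_m^*\subseteq C_0m\Sigma$.

Let $\ell_i$ be the largest number with $\ell_i\ee_i\in K_m^*$. Since $K_m^*$ is shifted, we have $C_0m\geq\ell_1\geq\ldots\geq\ell_n\geq\epsilon$ and $K_m^*\subseteq\prod_i[0,\ell_i]$. If $\kappa\geq1$, it follows that
$$\frac{c'}{n!}\,m^\kappa\leq\vol(K_m^*)\leq(C_0m)^{\kappa-1}\ell_\kappa^{\,n-\kappa+1}\quad\text{for }m\gg0,$$
so $\ell_\kappa\to\infty$. For any $\kappa$, the number $\eta_m=\sum_i1/\ell_i$ therefore satisfies
$$\limsup_{m\to\infty}\eta_m\leq\frac{n-\kappa}\epsilon<1.$$
The point $\one/\eta_m$ is a convex combination of the $\ell_i\ee_i$, so it lies in $K_m^*$. For $m\gg0$ we thus have $\one+(1-\eta_m)K_m^*\subseteq K_m^*$. By Proposition~\ref{prop_sections} and Lemmas~\ref{lem_shake} and \ref{lem_floor},
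$$h^0(X,K_X+\lceil mD\rceil+A)\geq I(K_m^*)\geq(1-\eta_m)^n\,\frac{\vol(mD+A)}{n!}.$$
This proves the first assertion.
\end{proof}

We end with the examples that show the bounds are sharp.

\begin{example}\label{ex_projection}
Let $0<\nu<n$, and let $X$ be the blow-up of $\PP^n$ along $x_0=\ldots=x_\nu=0$, with exceptional divisor $E$. Let $H$ be the pull-back of a hyperplane, and let $D=H-E$. Then $D$ is nef, $d_0=\ldots=d_\nu=1$, and $d_j=0$ for $j>\nu$. For positive integers $m$ and $t$, we have
$$K_X+mD+tH\sim(m+t-n-1)H-(m-\nu)E.$$
A basis of sections is given by the monomials $\prod_ix_i^{b_i-1}$ with $b_i\geq1$, $\sum_ib_i=m+t$ and $b_0+\ldots+b_\nu>m$. Through their partial sums, these sequences correspond to the $n$-element subsets of $\{1,\ldots,m+t-1\}$ having at most $\nu$ elements in $\{1,\ldots,m\}$. Therefore
$$h^0(X,K_X+mD+tH)=\sum_{j=0}^\nu\binom{t-1}{n-j}\binom mj.$$
For $m>\frac12\nu(\nu-1)^2$, this is the right-hand side of \eqref{eq_main}. The same formula holds on $\PP^n$ for $D=0$ and for $D=H$, which covers $\nu=0$ and $\nu=n$.
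\end{example}

\begin{example}\label{ex_scroll}
Let $X=\PP(\cE)$, where $\cE$ is an ample vector bundle of rank $n$ and degree $b$ on $\PP^1$. Let $H$ be the tautological divisor and $D$ a fiber. Then $(H^n)=b$, $(D\cdot H^{n-1})=1$ and $K_X\sim-nH+(b-2)D$. For $t\geq n$ we get
\begin{align*}
h^0(X,K_X+mD+tH)&=h^0\big(\PP^1,{\rm Sym}^{t-n}(\cE)\otimes\cO(b+m-2)\big)\\
&=\binom{t-1}{n-1}(m-1)+\binom tnb.
\end{align*}
For $t<n$ both the first and the last expression vanish. So equality holds in Corollary~\ref{cor_linear}.
\end{example}

\begin{example}
Let $X=\PP^r\times\PP^{n-r}$, with $0\leq r<n$. Let $D$ have bidegree $(1,0)$ and let $H$ have bidegree $(1,1)$. Then $\nu(D)=\kappa_\sigma(D)=r$, $d_r=1$ and $\epsilon(tH;x)=t$, while
$$h^0(X,K_X+mD+tH)=\binom{m+t-1}r\binom{t-1}{n-r}.$$
The coefficient of $m^\nu$ in \eqref{eq_main} is thus also attained with $H$ very ample. For $t=n-r$ there are no sections, so the strict inequality $\epsilon(A;x)>n-\kappa$ is needed in the second assertion of Theorem~\ref{thm_twist}.
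\end{example}

\begin{remark}\label{rem_nonvanishing}
Taking $m=1$ in Theorem~\ref{thm_main} gives non-vanishing statements. For every pseudo-effective $D$, the divisor $K_X+\lceil D\rceil+(n+1)H$ has at least $(H^n)$ independent sections. This may be compared with the twist $K_X+(n+2)H$ in the proof of \cite[Prop.~2.8]{CHMS}. Furthermore, for $1\leq j\leq n$,
$$d_j>(j-1)\,d_{j-1}\quad\Longrightarrow\quad H^0\big(X,K_X+\lceil D\rceil+(n+1-j)H\big)\neq0.$$
The divisor $(j-1)D$ in Example~\ref{ex_projection}, with $\nu=j$, shows that equality cannot be allowed in the hypothesis.
\end{remark}

\end{document}
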